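\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the irreducible families of finite Morin configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines all the irreducible families of finite Morin configurations of planes in $\PP^5$. There are exactly $101$ of them. They correspond to explicit binary codes related to the Golay code, and those of cardinality $k$ depend on $20-k$ moduli. The configuration of cardinality $20$, whose uniqueness is due to Kapustka and Verra, is a limit of $100$ of these families. The remaining one has cardinality $18$ and is obtained from a reducible canonical curve on a quintic Del Pezzo surface.
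\end{abstract}
\maketitle

\section{Introduction}
Let $W$ be a complex vector space of dimension $6$ and let $\GG\subset\PP(\wedge^3W)$ be the Grassmannian of planes of $\PP^5=\PP(W)$. Two planes meet exactly when their Pl\"ucker vectors are orthogonal for the symplectic form $w$ given by the wedge product. Hence every point $A$ of the Lagrangian Grassmannian $LG:=LG(10,\wedge^3W)$ defines a scheme of pairwise incident planes
\begin{equation}
F_A:=\PP(A)\cdot\GG .
\end{equation}
\begin{defi}\label{def}
A \emph{finite Morin configuration} is a finite set $F\subset\GG$ which spans $\PP(A)$, for some $A\in LG$, and is the support of $F_A$. It is \emph{smooth} if $F_A$ is reduced. We denote by $\cA_k\subset LG$ the locus of the configurations of cardinality $k$. An \emph{irreducible family} is an irreducible component of some $\cA_k$.
\end{defi}
Such a set is complete: no further plane meets all its members. As in \cite[Section 6]{KV}, spanning a Lagrangian space is part of the notion; see the concluding remarks. The following problem goes back to Morin \cite{M}, who treated the irreducible configurations of positive dimension.
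\begin{prob}
Describe all the finite Morin configurations of planes in $\PP^5$.
\end{prob}
Dolgachev and Markushevich \cite{DM} studied families of cardinality $10$, starting from Enriques surfaces. O'Grady \cite{O1} proved that $k\le20$ and found families with at least $20-k$ moduli for $10\le k\le16$. A configuration $F_\ell$ of cardinality $20$ was constructed in \cite{DGKKW}. The main theorem of Kapustka and Verra \cite{KV} says that $F_\ell$ is the only one of this cardinality, up to projective equivalence. They also built configurations of each cardinality $k\ge11$ from singular canonical curves, the \emph{Morin--Del Pezzo} configurations. To our knowledge the number of irreducible families was not known for any $k<20$. We determine it for every $k$.

\begin{thm}\label{main}
Finite Morin configurations form exactly $101$ irreducible families. Each component of $\cA_k$ has dimension $55-k$, it depends on $20-k$ moduli and its general member is smooth. The number of components is as follows.
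\[
\begin{array}{c|ccccccccccc}
k&10&11&12&13&14&15&16&17&18&19&20\\ \hline
\text{components}&2&7&15&20&20&16&11&5&3&1&1
\end{array}
\]
\end{thm}
The last column gives back the uniqueness theorem of \cite{KV}. The families are distinguished by a combinatorial invariant. We identify binary words with their supports and write $|v|$ for the weight of $v$.
\begin{defi}
An \emph{admissible code} on a set $F$ of cardinality $k$ is a subspace $K\subset\FF_2^F$ with a linear map $\eps:K\to\FF_2^2$, the \emph{type}, such that
\[
|v|\equiv|\eps(v)|\bmod 4\quad\text{and}\quad |v|\ge5\qquad\text{for all nonzero } v\in K.
\]
Isomorphisms are bijections of the underlying sets preserving $K$ and $\eps$. We call $K$ a \emph{Morin code} if $10\le k\le20$ and one of the following holds:
\begin{itemize}
\item[$\circ$] $\dim K=k-10$, with $F\notin K$ if $k=14$;
\item[$\circ$] $k=10$ and $K=\{0,F\}$.
\end{itemize}
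\end{defi}
\begin{thm}\label{bij}
The irreducible components of $\cA_k$ are in natural bijection with the isomorphism classes of Morin codes of length $k$.
\end{thm}
All Morin codes are listed in section 5. The list also shows which families specialize to the maximal configuration.
\begin{thm}\label{limit}
All the irreducible families but one contain $F_\ell$ in their closure. The exception has cardinality $18$. It contains the Morin--Del Pezzo configurations defined by the union of a hexagon of lines and two conics on a quintic Del Pezzo surface.
\end{thm}
The proofs combine three kinds of geometry.

\medskip\noindent(1) \emph{The quadrics through $\GG$.} In section 2 we show that a Morin configuration imposes independent conditions on quadrics. This reduces the problem to smooth configurations, whose planes can be removed independently by deformation.

\medskip\noindent(2) \emph{Nodal threefolds of bidegree $(2,2)$ in $\PP^2\times\PP^2$.} These are attached to configurations in \cite{KV}. Their vanishing cycles control the linear relations between the planes, see sections 3 and 6.

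\medskip\noindent(3) \emph{Periods of double EPW sextics.} In section 4 we use O'Grady's results \cite{O2,O3,O4} and Nikulin's theory \cite{N} to define the code and to prove irreducibility. The model for this step is the classification of nodal K3 surfaces by binary codes, for which we refer to \cite{Ca}.

\medskip\noindent\underline{Further notations} For $u\in\GG$, $\omega_u$ is a Pl\"ucker vector and $T_u$ is the tangent space at $\omega_u$ to the cone over $\GG$. It is Lagrangian. The \emph{rank} of $S\subset\GG$ is the dimension of the span of its Pl\"ucker vectors. $A$ is \emph{nodal} if $F_A$ is finite and reduced; this is an open condition. $\Sigma\subset LG$ is the divisor where $F_A\neq\emptyset$. Stabilizers are taken in $PGL(W)$. For a code $K$ on $F$ and $S\subset F$, the \emph{shortening} $K_S$ is the code on $S$ formed by the words of $K$ contained in $S$.

\section{Morin configurations and the quadrics through the Grassmannian}
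\begin{lemm}\label{stab}
If $A\in\cA_k$ then the stabilizer of $A$ is finite.
\end{lemm}
\begin{proof}
Otherwise it contains a subgroup $\GG_a$ or $\GG_m$, which preserves each plane of $F_A$.

In the first case a nilpotent $\xi\ne0$ kills all the vectors $\omega_u$, so it kills $A$. Then $\xi(\wedge^3W)\subset A^\perp=A$ and $\xi^2=0$ on $\wedge^3W$. Looking at the weights of an $\mathfrak{sl}_2$-triple, we see that $\xi$ has rank one on $W$. So $A$ contains $\operatorname{im}\xi\wedge\wedge^2\ker\xi$ and $F_A$ is infinite.

In the second case write $W=W_1\oplus W_2$, where the summands are sums of weight spaces and $1\le d:=\dim W_1\le3$. Every plane of $F_A$ is split by this decomposition. Hence $A=\bigoplus A_j$, where $A_j\subset E_j:=\wedge^jW_1\otimes\wedge^{3-j}W_2$ is spanned by decomposable vectors. Moreover $\dim A_j+\dim A_{d-j}=\dim E_j$. If $d=1$, some $\PP(A_j)$ has dimension $\ge4$, while $\GG\cap\PP(E_j)$ has codimension $3$ in $\PP(E_j)$. If $d=2$, one of $A_0,A_2$ has dimension $\ge2$, while $\PP(E_0)$ and $\PP(E_2)$ lie in $\GG$. If $d=3$ we may assume $A_3=E_3$. A point of $\GG\cap\PP(E_2)$ is joined to $\PP(E_3)$ by a line of $\GG$, so $A_2=0$ and $A_1=E_1$. In each case $F_A$ is infinite, a contradiction.
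\end{proof}
Let $\mathcal U\subset LG$ be the open set where both $F_A$ and the stabilizer of $A$ are finite.
\begin{lemm}\label{quad}
If $A\in\mathcal U$ then $\Sym^2A^*\to H^0(\cO_{F_A}(2))$ is surjective. In particular $F_A$ has length at most $20$.
\end{lemm}
\begin{proof}
Recall that $\GG$ is arithmetically Gorenstein of dimension $9$, with canonical sheaf $\cO(-6)$. The quadrics through it are the forms $q_\xi(\alpha)=w(\xi\alpha,\alpha)$, $\xi\in\mathfrak{sl}(W)$. The form $q_\xi$ vanishes on $A$ if and only if $\xi A\subset A$, that is, $\xi=0$.

Put $R_i=H^0(\cO_\GG(i))$ and let $L\subset R_1$ be the space of linear forms vanishing on $A$. The Koszul complex $\mathcal K_i=\wedge^iL\otimes\cO_\GG(2-i)$ is exact off a finite set. Hence $H^1(\mathcal I_{F_A/\GG}(2))$ is the first hypercohomology group of $\mathcal K_{10}\to\dots\to\mathcal K_1$, with $\mathcal K_1$ in degree $0$. Since $H^i(\mathcal K_i)=0$ for $i\ge1$, $i\ne9$, this group is a subquotient of the middle homology of
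\[
H^9(\mathcal K_{10})\to H^9(\mathcal K_9)\to H^9(\mathcal K_8).
\]
The Serre dual complex is $\wedge^2L\to L\otimes R_1\to R_2$. Its middle homology is the space of quadrics containing both $\PP(A)$ and $\GG$, which is zero. This proves the surjectivity. The kernel contains $\mathfrak{sl}(W)$, so the length is at most $55-35$.
\end{proof}
\begin{prop}\label{def0}
\begin{enumerate}
\item Let $A\in\mathcal U$ be nodal. Near $A$ the divisor $\Sigma$ has normal crossings, with one branch $\Sigma_u$ for each $u\in F_A$. The planes of a nearby $A'$ correspond to the branches through $A'$.
\item $\cA_k$ has pure dimension $55-k$ and its smooth configurations are dense.
\end{enumerate}
\end{prop}
\begin{proof}
Consider an arc $(A_t,u_t)$ with $u_t\in F_{A_t}$, starting at $(A,u)$ with $A\in\mathcal U$. Let $q\in\Sym^2A^*$ be the tangent vector of $A_t$. Since $T_u$ is Lagrangian and contains the derivative of $\omega_{u_t}$, we have
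\begin{equation}\label{cond}
q(\omega_u,\alpha)=0\qquad\text{for all }\alpha\in A\cap T_u .
\end{equation}
The tangent space to $F_A$ at $u$ is $(A\cap T_u)/\mathbb C\omega_u$. So \eqref{cond} says that $q$ vanishes on the first order neighbourhood of $u$ in $F_A$. By lemma \ref{quad} these are $\sum_{u\in F_A}\dim(A\cap T_u)$ independent conditions.

The variety of pairs $(A,u)$ is smooth of dimension $54$ and proper over $LG$. It is unramified over a nodal $A$, and (1) follows.

Next consider the tuples $(A,u_1,\dots,u_k)$ with $A\in\mathcal U$ and distinct $u_i\in F_A$. Each $u_i$ moves in dimension $9$ and is subject to $10$ equations. Hence the image $Z\subset LG$ of any irreducible component of this space has codimension $\le k$. Near a general point $A$ of $Z$ all the planes of $F_A$ move holomorphically. Therefore
\[
k\ge\operatorname{codim}Z\ge\sum_{u\in F_A}\dim(A\cap T_u)\ge|F_A|\ge k ,
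\]
and $F_A$ consists of $k$ reduced points. The condition that $u_1,\dots,u_k$ span $\PP(A)$ is open, so (2) follows from lemma \ref{stab}.
\end{proof}
For $A$ as in (1) and $S\subset F_A$, a nearby $A'$ lying exactly on the branches $\Sigma_u$, $u\in S$, will be called a \emph{partial smoothing of $A$ keeping $S$}.

\section{Nodal $V$-threefolds and the rank of a set of planes}
We recall the construction of \cite[Section 2]{KV}. Let $u=\PP(U)$ be a reduced isolated point of $F_A$ and write $W=U\oplus U'$. Then $A/\mathbb C\omega_u$ is the graph of a symmetric map $U\otimes\wedge^2U'\to\wedge^2U\otimes U'$. This is a quadratic form $Q$ on $U\otimes\wedge^2U'$, and every $Q$ arises in this way. The associated \emph{$V$-threefold} is
\[
V:=\{Q(x\otimes y)=0\}\subset\PP^2\times\PP^2\subset\PP^8 .
\]
\emph{The projection of $\PP(A)$ from $u$ maps $F_A-\{u\}$ isomorphically onto the scheme $\Sing V$.} Indeed, the other planes of $F_A$ meet $\PP(U)$ in a single point, and the Pl\"ucker vectors of all planes doing so project isomorphically onto the conormal bundle of the cone of nonzero tensors $x\otimes y$. In particular $A$ is nodal if and only if $V$ has at most ordinary double points.

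The discriminant $\Gamma$ of the projection $V\to\PP(U)$ is the degeneracy scheme of $Q$ on the spaces $x\otimes\wedge^2U'$. This is the sextic denoted by $C_{U,A}$ in \cite{O2,O3}.
\begin{lemm}\label{ade}
If $A$ is nodal then $\Gamma$ is a reduced sextic with simple singularities.
\end{lemm}
\begin{proof}
Let $x_1,x_2$ be local coordinates at a point of $\Gamma$. We distinguish three cases, according to the corank of the fibre.

In corank $1$ a local equation of $V$ is $y_1^2+y_2^2+g(x)$, where $g$ defines $\Gamma$. So $\Gamma$ is smooth, or it has a node lying under a node of $V$.

In corank $2$ the equation is $y_3^2+ay_1^2+2by_1y_2+cy_2^2$, with $a,b,c$ vanishing at the origin, and $\Gamma=\{ac=b^2\}$. The terms linear in $x$ define a linear system of binary quadrics, whose base points are the singular points of $V$ in the fibre. If there is no base point then $\Gamma$ has a node. The quadratic part of $ac-b^2$ vanishes only if the system is contained in the span of a square, say $y_1^2$. But then $y_1$ does not occur in the quadratic part of the equation of $V$ at $y_1=y_3=0$, and this point is not a node. So $\Gamma$ has a double point.

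In corank $3$ the equation is $x_1q_1(y)+x_2q_2(y)$ up to higher order terms in $x$. The points $q_1=q_2=0$ are nodes of $V$, so the two conics are transversal. Their pencil has three distinct singular members, and $\Gamma$ has an ordinary triple point.

Thus each singular point of $\Gamma$ is a node or lies under one of the finitely many nodes of $V$. Hence $\Gamma$ is reduced, with only double points and ordinary triple points.
\end{proof}
By \cite{O2}, see theorem \ref{og} below, a nodal $A$ is therefore stable and belongs to $\mathcal U$.
\begin{prop}\label{rank}
Let $A$ be nodal and $S\subset F_A$. The rank of $S$ is constant along $\bigcap_{u\in S}\Sigma_u$ near $A$.
\end{prop}
\begin{proof}
Choose $u\in S$ and let $p_1,\dots,p_n$ be the nodes of $V=\{f=0\}$. Let $\delta_i\in H_3(V_t,\mathbb C)$ be their vanishing cycles in a general smoothing $V_t=\{f=tg\}$.

For $l\in H^0(\cO(1,1))$, the residue of the rational $4$-form with numerator $l$ and denominator $(f-tg)^2$ is a class in $H^3(V_t)$. Near $p_i$ this form is $\phi\,dz/(\sum z_j^2-t)^2$, where $\phi$ is $l$ times a unit. The integral of $\phi\,dz/d(\sum z_j^2)$ over the vanishing sphere is $c\,\phi(0)t+O(t^2)$ with $c\ne0$. Differentiating in $t$, we see that the period of our class on $\delta_i$ tends to $l(\hat p_i)$, for a suitable nonzero vector $\hat p_i$ over $p_i$ independent of $l$. Hence
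\begin{equation}\label{rel}
\textstyle\sum a_i\delta_i=0\quad\Longrightarrow\quad\sum a_i\hat p_i=0 .
\end{equation}
Let $\tilde V$ be the blowing up of the nodes. Since $b_3(V_t)=18$, we have $b_3(\tilde V)=18-2\rk\{\delta_i\}$, see \cite{Cl}. On the other hand Cynk's defect formula \cite{Cy} gives $h^{1,2}(\tilde V)=9-\rk\{\hat p_i\}$. It applies because $V$ is ample and $H^2(\Omega^1)=H^3(\Omega^1(-V))=0$ on $\PP^2\times\PP^2$. As $h^{3,0}(\tilde V)=0$, the two ranks agree and \eqref{rel} is an equivalence.

So $\rk S-1$ is the rank of the vanishing cycles of the nodes corresponding to $S-\{u\}$. These cycles do not change under a small deformation preserving those nodes.
\end{proof}
We will also need the construction of \cite[Sections 7, 8]{KV}, in the following form. Let $Y\subset\PP^1\times\PP^2\subset\PP^5$ be the quintic Del Pezzo surface $x_1q_1(y)+x_2q_2(y)=0$, where $q_1,q_2$ are transversal conics.
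\begin{prop}\label{dp}
Let $C\in|-2K_Y|$ be smooth or nodal. There is a nodal $A$ such that $F_A$ consists of a set $h$ of five planes, of rank $4$, and of one plane for each node of $C$. The projection from the span of $h$ sends the latter planes to the nodes of $C\subset\PP^5$. If all the components of $C$ are rational then $F_A$ is a Morin configuration.
\end{prop}
\begin{proof}
$C$ is cut on $Y$ by a form $g(x_1,x_2;y)$ of bidegree $(2,2)$. Take
\[
V=\{x_0(x_1q_1(y)+x_2q_2(y))+g=0\}.
\]
On the plane $x_1=x_2=0$ its singular points are the four nodes $q_1=q_2=0$, which span this plane. Together with $u$ they give $h$. The projection from the plane maps the other singular points bijectively onto $\Sing C$. At each of them $V$ has local equation $st+g|_Y$, so they are nodes. Finally $C$ is canonically embedded, and a hyperplane through $\Sing C$ gives a holomorphic differential on its normalization. If the components are rational there is no such hyperplane.
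\end{proof}
The union of the ten lines of $Y$ has $15$ nodes and yields the configuration $F_\ell$.

\section{Periods and the code of a configuration}
Let $\Lambda=II_{1,1}^{\,2}\oplus E_8(-1)^2\oplus\langle-2\rangle^2$. We identify $\Lambda^*/\Lambda$ with $\FF_2^2$, so that the discriminant form is $-|\eps|/2\bmod2$. Let $\tilde O$ be the group of isometries acting trivially on it, $\Omega$ the period domain of $\Lambda$ and $\mathbb D=\Omega/\tilde O$. The reflections of $\Lambda$ in negative vectors are given by vectors of square $-2$ and divisibility $1$, and by vectors of square $-2$ or $-4$ and divisibility $2$. The mirrors of the former define a prime divisor $\mathbb S^\star\subset\mathbb D$. Those of the latter define three other prime divisors, whose union we call $\mathbb S'$.
\begin{thm}[O'Grady]\label{og}
\begin{enumerate}
\item \cite{O2,O3} The spaces $A$ such that all the $C_{U,A}$ are sextics with simple singularities form an open set of stable points of $LG$. Let $\mathfrak M$ be its quotient by $PGL(W)$ and $\mathfrak N\subset\mathfrak M$ the prime divisor defined by $\Sigma$.
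\item \cite{O3} The period map is a morphism $\mathfrak p:\mathfrak M\to\mathbb D$. It restricts to an open embedding $\mathfrak M-\mathfrak N\to\mathbb D-(\mathbb S^\star\cup\mathbb S')$, and it maps $\mathfrak N$ dominantly to $\mathbb S^\star$.
\item \cite{O4} The duality $A\mapsto\operatorname{Ann}A\subset\wedge^3W^*$ is induced on periods by an isometry of $\Lambda$ exchanging the two coordinates of $\FF_2^2$.
\end{enumerate}
\end{thm}
By (2) the birational morphism $\mathfrak p$ contracts no divisor. Since $\mathbb D$ is normal and $\mathbb Q$-factorial, its exceptional locus has pure codimension one, so it is empty. The same argument is used in \cite{O3} on $\mathfrak M-\mathfrak N$. The inverse image of $\mathbb S'$ is a divisor contained in $\mathfrak N$, hence empty as well. Thus
\begin{equation}\label{emb}
\mathfrak p:\mathfrak M\to\mathbb D-\mathbb S'\ \text{ is an open embedding and }\ \mathfrak p^{-1}(\mathbb S^\star)=\mathfrak N .
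\end{equation}
To pass from $\mathfrak M$ to $LG$ we need a lemma on automorphisms.
\begin{lemm}\label{refl}
Let $A$ be stable and let $g\ne1$ be in its stabilizer. The fixed space of $g$ in the $20$-dimensional space $\Sym^2A^*/\mathfrak{sl}(W)$ has dimension at most $18$.
\end{lemm}
\begin{proof}
We may assume that $g$ has prime order $p$. Lift it to $SL(W)$, to an element of odd order if $p$ is odd. Let $m_i$ be the multiplicities of its eigenvalues on $W$. Let $a,b$ be the multiplicities of $1,-1$ on $A$; they are half of those on $\wedge^3W$. The dimension in question is at most
\[
\tbinom{a+1}2+\tbinom{b+1}2+\tfrac14(10-a-b)^2-\big(\textstyle\sum m_i^2-1\big).
\]
For $p=2$ and $(m_i)=(1,5),(2,4),(3,3)$ this equals $25-25$, $31-19$, $25-17$.

Let $p$ be odd, so that $b=0$. Suppose first that the six eigenvalues are distinct. Two triples of them with the same product share at most one element, so each eigenvalue on $\wedge^3W$ has multiplicity $\le5$. Then the invariants in $\Sym^2A^*$ have dimension at most $3+\frac54\cdot10$. Otherwise $\sum m_i^2-1\ge7$, and the bound is at most $25-7$ when $a\le6$. Finally let $a\ge7$ and number the eigenvalues so that $\lambda_1\ne\lambda_2$. At most six of the twelve triples containing exactly one of the indices $1,2$ have product $1$. Hence $a=7$ and the other eight triples have product $1$. So $\lambda_3=\dots=\lambda_6$, and the bound is at most $31-17$.
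\end{proof}
\begin{prop}\label{roots}
Let $A$ be nodal and let $\sigma\in\Omega$ represent its period. The vectors of square $-2$ in $\Lambda\cap\sigma^\perp$ form mutually orthogonal pairs $\pm e_u$, indexed by $u\in F_A$. A nearby $A'$ lies on $\Sigma_u$ if and only if its period is orthogonal to $e_u$.
\end{prop}
\begin{proof}
Let $R$ be the root system formed by these vectors and $G_R$ its Weyl group. An element of $\tilde O$ fixing pointwise a divisor through $\sigma$ is, up to sign, a reflection in a negative vector. Since $\sigma$ does not lie over $\mathbb S'$, this vector belongs to $R$. By Chevalley's theorem $B':=(\Omega,\sigma)/G_R$ is a smooth germ, and the germ of $\mathbb D$ is the quotient of $B'$ by a finite group acting freely in codimension one.

Let $B\subset LG$ be a Luna slice at $A$. By lemma \ref{refl} the germ of $\mathfrak M$ is the quotient of $B$ by a finite group acting freely in codimension one. Such a presentation of a germ is unique \cite{P}, so \eqref{emb} lifts to an isomorphism $B\cong B'$. It identifies $\Sigma\cap B$ with the discriminant of $R$.

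The branches of this discriminant correspond to the irreducible summands of $R$, and a branch is smooth only for a summand $A_1$. We conclude by proposition \ref{def0}.
\end{proof}
\begin{defi}
The \emph{code} of a nodal $A$ is
\[
K(A):=\big\{v\subset F_A\ \big|\ \tfrac12\textstyle\sum_{u\in v}e_u\in\Lambda^*\big\},
\]
and $\eps(v)$ is the class of $\frac12\sum_{u\in v}e_u$ in $\Lambda^*/\Lambda=\FF_2^2$.
\end{defi}
The discriminant form gives $|v|\equiv|\eps(v)|\bmod4$. A word of weight $1$ or $2$ would put the period on $\mathbb S'$. A word of weight $4$ would give a vector of square $-2$ in $\Lambda\cap\sigma^\perp$ different from the $\pm e_u$. So $K(A)$ is admissible. By proposition \ref{roots}, a partial smoothing keeping $S$ has code $K(A)_S$. By theorem \ref{og}, duality exchanges the types $(1,0)$ and $(0,1)$.
\begin{prop}\label{irr}
Let $K$ be the code of a nodal Lagrangian space with $k$ planes, and let $d=\dim K$.
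\begin{enumerate}
\item $d\ge k-10$, with equality if $k=20$. If $k=14$ and $d=4$ then $K$ has no word of weight $14$.
\item If $d=k-10$ or $k\le10$, the nodal $A$ with $K(A)\cong K$ form an irreducible variety.
\end{enumerate}
\end{prop}
\begin{proof}
Glue $\Lambda$ and $\langle2\rangle^2$ to an even unimodular lattice $\tilde\Lambda$. Let $M$ be the saturation in $\tilde\Lambda$ of $\langle2\rangle^2\oplus\bigoplus\mathbb Ze_u$. It is the overlattice defined by the graph $\tilde K\subset\FF_2^2\oplus\FF_2^k$ of $\eps$. Hence $T:=M^\perp\subset\Lambda$ has signature $(2,20-k)$ and discriminant group $\tilde K^\perp/\tilde K\cong\FF_2^{\,k+2-2d}$.

The inequality $k+2-2d\le\rk T$ reads $d\ge k-10$. When equality holds, $T(\frac12)$ is unimodular. It is even if the all-ones vector belongs to $\tilde K$, since then all the vectors of $\tilde K^\perp$ have even weight. There are no even unimodular lattices of signature $(2,6)$ or $(2,0)$, and (1) follows.

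An indefinite even $2$-elementary lattice is determined by its signature and discriminant form, and its isometry group surjects onto that of the discriminant form \cite[3.6.2, 3.6.3]{N}. The same holds for $T=\langle2\rangle^2$, which is the case $k=20$. An isomorphism of codes gives an isometry of the lattices $M$ which is the identity on $\langle2\rangle^2$. By the facts just recalled it extends to $\tilde\Lambda$, and the extension restricts to an element of $\tilde O$. So the periods of all the $A$ with code $K$ lie in the image $\mathbb D_T\subset\mathbb D$ of $\Omega\cap\PP(T\otimes\mathbb C)$.

Under the assumptions of (2) we can write $T=T_1\oplus T_2$, each summand having one positive square. This is clear if $T(\frac12)$ is unimodular. Otherwise $k\le10$, and $T$ splits off $II_{1,1}$ by the existence conditions in \cite[3.6.2]{N}. The isometry $(1,-1)$ acts trivially on the discriminant group, so it extends to an element of $\tilde O$. It exchanges the two components of $\Omega\cap\PP(T\otimes\mathbb C)$. Hence $\mathbb D_T$ is irreducible.

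By \eqref{emb} and proposition \ref{roots}, the periods of the nodal $A$ with code $K$ are the points of $\mathbb D_T$ which come from a nodal space with at most $k$ planes. This is a Zariski open subset of $\mathbb D_T$. Since $PGL(W)$ is connected, (2) follows.
\end{proof}

\section{Morin codes and the Golay code}
This section is purely combinatorial. Let $K$ be a Morin code of length $k$ and dimension $k-10$. Its \emph{kernel} $K_0=\ker\eps$ is doubly even, with nonzero weights $\ge8$. Put $r=\dim K_0$, and let $z$ be the number of \emph{zero coordinates}, on which all words of $K_0$ vanish.

We call \emph{classes} the elements of $K_0^\perp/K_0$. The weight is constant modulo $4$ on a class. For $i=1,2$, a \emph{good $i$-class} is one of weight $\equiv i\bmod4$ and minimal weight $>i$. According to the rank of $\eps$, the code is given by:
\begin{itemize}
\item[$\circ$] rank $0$: a kernel with $k=r+10$;
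\item[$\circ$] rank $1$: a kernel with $k=r+11$, and either a good $2$-class or a good $1$-class with one of the two types $(1,0)$, $(0,1)$;
\item[$\circ$] rank $2$: a kernel with $k=r+12$, and an ordered pair $(x,y)$ of good $1$-classes such that $x+y$ is a good $2$-class.
\end{itemize}
We have to list these data up to the automorphisms of $K_0$.

Let $\cG$ be the extended binary Golay code. For the facts on its octads and on the group $M_{24}$ see \cite[Chapters 10, 11]{CS}. Let $X$ be a set of at most $8$ coordinates, not an octad. The words of $\cG$ disjoint from $X$ form a code $\cG_X$ of length $24-|X|$ and dimension $12-|X|$. Sending $v\cap X$ to $v-X$, for $v\in\cG$, identifies the subsets $Z\subset X$ with the classes of $\cG_X$. The class $Z\neq\emptyset$ has weight $\equiv-|Z|\bmod4$. Its minimal weight is $\ge8-|Z|$, with equality exactly when $Z$ is the trace of an octad on $X$. We will use two symmetries.

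(a) If an octad has a trace $H$ of cardinality $6$, the transposition of its other two points is an automorphism of $\cG_X$. It acts on classes by $\tau_H(Z)=Z+|Z\cap H|\,H$.

(b) $\cG_X$ has a zero coordinate exactly when $X$ contains seven points of an octad, and then it has only one. Omitting it we get the Reed--Muller code $RM$ of affine functions on $\FF_2^4$ if $|X|=7$, and the simplex code $SX$ of linear functions on $\FF_2^4-\{0\}$ if $|X|=8$. The classes of $RM$ are the alternating forms on $\FF_2^4$. Their minimal weights are $0,4,6$ for ranks $0,2,4$. The classes of $SX$ are these and their complements, of minimal weights $7,3,5$. The group $GL_4(\FF_2)\cong\mathfrak A_8$ acts on the forms as on the even subsets of eight letters modulo complement. Rank $4$ corresponds to pairs and rank $2$ to tetrads.

\begin{lemm}\label{ker}
Let $K_0$ be a doubly even code of dimension $r\le10$ and length $r+12$, with nonzero weights $\ge8$. If $r\ge4$ then $K_0\cong\cG_X$, or else $r=4$ and $K_0$ has no class of odd weight. If $r\le3$ then, omitting zero coordinates, $K_0$ is one of
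\[
0,\quad(8),\quad(12),\quad(4,4,4),\quad(2,6,6),\quad(2^7),\quad(3^4,1^3).
\]
\end{lemm}
Here a code is described by the sizes of its blocks of equal coordinates. For $r=3$ the blocks are the points of the Fano plane, and the three blocks of size $1$ are collinear.
\begin{proof}
The sum of all weights is $2^{r-1}n$, where $n\le r+12$ is the size of the support. Moreover a code is determined, up to zero coordinates, by its weight function. For $r=2,3,4$ the possible nonzero weights are thus
\[
8^3,\ 8^2\,12;\qquad 8^7,\ 8^6\,12;\qquad 8^{15},\ 8^{13}\,12^2,\ 8^{14}\,16,
\]
and each pattern gives one code. The last code contains the all-ones word. The two preceding ones are the codes $\cG_X$ with $|X|=8$, with and without a zero coordinate.

For $r\ge5$ shorten $K_0$ at a nonzero coordinate. Then $K_0$ is recovered from the shortened code and one of its classes, of weight $\equiv3\bmod 4$ and minimal weight $\ge7$. By induction the shortened code is some $\cG_X$, and the class is a set $Z\subset X$ with $|Z|=1$ or $5$. If $|Z|=1$ then $K_0\cong\cG_{X-Z}$. If $|Z|=5$, the octad through $Z$ has a trace $H\ne Z$. If $|H|=6$ then $\tau_H(Z)$ is a point. If $|H|=7$, both $Z$ and any point of $H$ are classes given by a form of rank $4$ and the zero coordinate. They are equivalent by (b).
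\end{proof}

For the kernels with $r\le3$, we denote a class by the numbers of points in which a word of minimal weight meets the blocks. For $RM$ and $SX$ we just use the minimal weight. The zero coordinates are counted separately, in a subscript, except that for $K_0=0$ we simply write the weight. The classes on the support are:
\begin{itemize}
\item[$\circ$] $(8)$: $0,2,4$; \quad $(12)$: $0,2,4,6$;
\item[$\circ$] $(4,4,4)$: $000,200,220,222,400,111,311$, up to the order of the blocks;
\item[$\circ$] $(2,6,6)$: $abc$ with $a,b,c\in\{0,2\}$, and $1bc$ with $b,c\in\{1,3\}$;
\item[$\circ$] $(2^7)$: $0,2,22,222,111,1112,1111,11112,1^7$, where the blocks met in one point form a word of the Hamming code, and $222$ is the class of the whole support.
\end{itemize}

\medskip\noindent\emph{Ranks $0$ and $1$.} By lemma \ref{ker}, rank $0$ gives the kernels $0$, $(8)$, $(4,4,4)$, with $k=10,11,12$. Rank $1$ gives table 1. Each symbol in it is a single orbit, and each $1$-class counts twice. For $k=14$ the class $222$ is omitted because it contains $F$.

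\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|l|l|c}
$k$&$K_0$&$z$&good $2$-classes&good $1$-classes&codes\\ \hline
11&$0$&11&$6,\ 10$&$5,\ 9$&6\\
12&$(8)$&4&$2_4,\ 4_2$&$2_3,\ 4_1$&6\\
12&$(12)$&0&$6$&&1\\
13&$(4,4,4)$&1&$222_0,\ 311_1$&$220_1,\ 400_1,\ 311_0$&8\\
14&$(2^7)$&0&$11112$&$1112$&3\\
15&$SX$&0&$6$&$5$&3\\
16&$RM$&0&$6$&&1
\end{tabular}
\smallskip
\caption{Morin codes with $\eps$ of rank $1$.}
\end{table}

\medskip\noindent\emph{Rank $2$.} The orbits are listed in table 2. A star means that exchanging $x$ and $y$ gives a second orbit. In the upper part we give the symbols of $(x,y,x+y)$. In the lower part, where $z=0$, we give representatives of $(x,y)$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|>{\raggedright\arraybackslash}p{9.2cm}|c}
$k$&$K_0$&$z$&orbits&codes\\ \hline
12&$0$&12&$(5,5,6)$, $(5,5,10)$, $(9,9,6)$, $(5,9,6)^*$, $(5,9,10)^*$&7\\
13&$(8)$&5&$(2_3,2_3,2_4)$, $(2_3,2_3,4_2)$, $(4_1,4_1,4_2)$, $(2_3,4_1,2_4)^*$, $(2_3,4_1,4_2)^*$, $(2_3,4_5,4_2)^*$, $(4_1,4_5,2_4)^*$&11\\
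13&$(12)$&1&$(4_1,4_1,6_0)$&1\\
14&$(4,4,4)$&2&$(220_1,220_1,222_0)$, $(220_1,220_1,220_2)$ twice, $(111_2,111_2,222_0)$, $(311_0,311_0,222_0)$, $(220_1,400_1,220_2)^*$, $(220_1,111_2,311_1)^*$, $(400_1,111_2,311_1)^*$, $(220_1,311_0,311_1)^*$, $(111_2,311_0,220_2)^*$&15\\
14&$(2,6,6)$&0&$(113,113,222)$, $(113,131,222)$&2\\
15&$(2^7)$&1&$(1112_0,1112_0,222_0)$, $(1112_0,1112_0,11112_0)$, $(1111_1,1111_1,11112_0)$, $(22_1,1111_1,11112_0)^*$, $(1112_0,22_1,1112_1)^*$, $(1112_0,1111_1,1112_1)^*$&9\\
16&$SX$&1&$(4_1,4_1,6_0)$, $(5_0,5_0,6_0)$, $(4_1,5_0,5_1)^*$&4\\
17&$RM$&1&$(4_1,4_1,6_0)$&1\\ \hline
15&$(3^4,1^3)$&0&$(1110,\rho\rho\rho0)$, $(1110,1\rho01)$, $(1110,\rho000)^*$&4\\
16&$\cG_X$&0&$(123,123')$, $(123,124)$, $(11'2,11'2')$, $(11'2,11'3)$, $(11'2,123)^*$&6\\
17&$\cG_X$&0&$(123,124)$, $(12\infty,13\infty)$, $(123,12\infty)^*$&4\\
18&$\cG_X$, special&0&$(123,124)$&1\\
18&$\cG_X$, umbral&0&$(123,124)$, $(123,456)$&2\\
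19&$\cG_X$&0&$(123,124)$&1\\
20&$\cG_X$&0&$(123,124)$&1
\end{tabular}
\smallskip
\caption{Morin codes with $\eps$ of rank $2$.}
\end{table}

\smallskip\noindent\emph{The kernels with $r\le2$.} Up to permutations inside the blocks and of the zero coordinates, a pair of words is determined by the sizes of the two words and of their intersection in each of these sets. So it suffices to pair the good $1$-classes and keep the pairs whose sum is good. For $(8)$ these classes are $0_5,2_3,4_1,4_5$, and the good sums are $2_4,4_2$. For $(4,4,4)$ they are $220_1,400_1,111_2,311_0$, and the good sums are $222_0,311_1,220_2$; the class $400_2$ is omitted because it contains $F$. The two orbits $(220_1,220_1,220_2)$ differ by whether $x$ and $y$ occupy the same two blocks.

\smallskip\noindent\emph{The kernel $(2^7)$.} The good $1$-classes are $1112_0,1111_1,22_1$, and the good sums are $222_0,11112_0,1112_1$. The transpositions inside the blocks act transitively on the eight classes with a given symbol $1112$ or $1111$ and a given Hamming word. If two such Hamming words are distinct and not complementary, there are two orbits of pairs, distinguished by $x\cdot y$. The sum is good when $x\cdot y=0$. Equal Hamming words give only the first entry of the row, and complementary ones give nothing. The classes $22$ correspond to the points of the Fano plane, and the incidence of the point with the line determined by the other class decides whether the sum is good.

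\smallskip\noindent\emph{The kernels $SX$ and $RM$.} The rows follow from the $\mathfrak A_8$-model in (b).

\smallskip\noindent\emph{The kernel $(3^4,1^3)$.} Identify the even subsets of a block of size $3$ with $\FF_4=\{0,1,\rho,\rho^2\}$. Each class is uniquely $s$ or $F+s$, with $s\in\FF_4^4$. The good $1$-classes are the $F+s$ with $s$ of odd weight, and the good $2$-classes are the $s$ of weight $3$. The table lists the pairs of vectors $s$ under $\mathfrak S_3\wr\mathfrak S_4$.

\smallskip\noindent\emph{The kernels $\cG_X$ with $z=0$.} The good $1$-classes are the subsets of $X$ of cardinality $3$ or $7$. The good sums are the pairs, and the hexads which are not traces of octads. For $|X|\le6$ the stabilizer of $X$ in $M_{24}$ induces the full symmetric group. There are two orbits of hexads: the special ones, which lie in an octad, and the umbral ones. This gives the rows $k\ge18$.

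For $|X|=7$ we have $X=H\cup\{\infty\}$, where $H=\{1,\dots,6\}$ is the only special hexad, and the stabilizer induces $\mathfrak S_6$. The only admissible pairs not consisting of triples with two common points are of the form $(123,45\infty)$, up to order. These are reduced by $\tau_H$ to $(456,45\infty)$. The listed orbits are distinguished by the parities of $|x\cap H|$ and $|y\cap H|$.

For $|X|=8$ the set $X$ is the union of four pairs $\{i,i'\}$, whose complements $H_i$ are its special hexads. The stabilizer acts as $\mathfrak S_2\wr\mathfrak S_4$. Using the $\tau_{H_i}$, each good $1$-class is equivalent either to the transversal triple $123$ or to $X-\{1\}$, which is equivalent to $11'2$. Let $x=123$ and let $y$ be transversal. Then $y$ is equivalent to $123'$, to $124$, or to $1'2'4$, which $\tau_{H_3}$ sends to $124'$. Let $x=X-\{1\}$. Then $y$ is equivalent to $123$, to $X-\{1'\}$, or to $X-\{2\}$, which $\tau_{H_1}$ sends to $11'2$. So there are six orbits. They are distinguished by the parities of $|x\cap H_i|$ and $|y\cap H_i|$, and the table gives a representative of each.

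\medskip
Adding the code $\{0,F\}$ of length $10$, we have proved the following.
\begin{prop}\label{count}
For $k=10,\dots,20$ the numbers of Morin codes of length $k$ are
\[
1+1,\quad 1+6,\quad 1+7+7,\quad 8+12,\quad 3+17,\quad 3+13,\quad 1+10,\quad 5,\quad 3,\quad 1,\quad 1 .
\]
\end{prop}
Let $K_{20}$ be the Morin code of length $20$. Explicitly $X=\{1,2,3,4\}$ and
\begin{equation}\label{k20}
K_{20}=\{v-X\ |\ v\in\cG,\ v\cap X\in\{\emptyset,123,124,34\}\}.
\end{equation}
Its weights are at most $16$. Let $K_{18}$ be the code given by $(123,456)$ on an umbral hexad. It has a word of weight $18$, so it is not a shortening of $K_{20}$.
\begin{prop}\label{short}
Every Morin code other than $K_{18}$ is a shortening of $K_{20}$.
\end{prop}
\begin{proof}
If $K_0=\cG_X$ and $x,y$ are triples with two common points, then $K$ is a shortening of $K_{20}$. For $k\ge16$ this covers all the rows of table 2, except for $K_{18}$. Indeed, for $SX$ and $RM$ a triple gives the class $4_1$ if it lies in the octad of (b), and the class $5_0$ otherwise. The last code of table 1 is the shortening at the zero coordinate of the code of table 2 with kernel $RM$. The code $\{0,F\}$ is a shortening of a code in the first row of table 1.

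It remains to extend a Morin code with $\dim K=k-10$ and $k\le15$ to one of length $k+1$. On $\FF_2^2\oplus\FF_2^k$ consider the quadratic form $q(\eps,v)=|v|-|\eps|\bmod4$. It vanishes on the graph $\tilde K$ of the type. A class $e\in\tilde K^\perp/\tilde K$ with $q(e)=-1$ defines an extension, generated by $\tilde K$ and $(e,1)$. The extension is admissible unless $e$ contains a vector with
\begin{equation}\label{bad}
(|\eps|,|v|)=(0,3),\ (1,0)\ \text{or}\ (2,1).
\end{equation}
The all-ones vector is not in $\tilde K$, so $q$ is odd on $2^{21-k}$ classes. The sum of $i^{q(e)}$ over all classes is $2^{10-k}(1-i)^2(1+i)^k$. Its imaginary part then determines the number $N$ of classes with $q(e)=-1$.

There are at most $2+z$ vectors of the last two kinds in \eqref{bad}. By the MacWilliams identity, the number of those of the first kind is
\[
2^{10-k}\sum_{v\in K}P(k-2|v|),\qquad P(t)=\tfrac16\,t\,(t^2-3k+2).
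\]
We have $P(k)=\binom k3$, and $P(t)\le18$ for all integers $t\le5$. So at most $N':=\lfloor2^{10-k}\binom k3\rfloor+20+z$ classes are excluded. With the values of $z$ found above we get
\[
\begin{array}{c|cccccc}
k&10&11&12&13&14&15\\ \hline
N&1024&496&240&120&64&36\\
N'\le&150&113&87&60&44&35
\end{array}
\]
Hence an admissible extension exists. For $k=13$ we can also avoid the single class which would produce a word of weight $14$.
\end{proof}

\section{Linear relations between incident planes}
By propositions \ref{irr} and \ref{count}, the code of $F_\ell$ is $K_{20}$. We now show that, in any nodal Lagrangian space, the code determines which sets of planes are linearly dependent.
\begin{thm}\label{matroid}
Let $A$ be nodal with code $K$. A set $S\subset F_A$ is linearly independent if and only if $K_S=0$, or $|S|=10$ and $K_S=\{0,S\}$.
\end{thm}
\begin{proof}
Applying proposition \ref{irr} to a partial smoothing keeping $S$, we get $\dim K_S\ge|S|-10$. So the statement holds for $|S|\ge11$. For $|S|\le10$, propositions \ref{rank} and \ref{irr} show that \emph{the rank of $S$ depends only on the isomorphism class of $K_S$}. Therefore it is enough to test one example of each code. Note that a word of weight $\le9$ contains no other nonzero word.

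\emph{Step 1: sets with zero code are independent.} Choose ten planes $S\subset F_\ell$ with zero code. It suffices to prove that $S$ is independent. If not, some nine of them have the same span as $S$. Then all sets of nine or ten planes with zero code have the same rank. Each $u\in F_\ell-S$ belongs to a word contained in $S\cup\{u\}$, and this word contains some $u'\in S$. The set $(S-\{u'\})\cup\{u\}$ has zero code, so $u$ lies in the span of $S-\{u'\}$. Hence $F_\ell$ has rank $\le9$, which is false.

\emph{Step 2: words of weight $5$ are dependent.} A smooth curve $C$ gives, by proposition \ref{dp}, a nodal $A$ with exactly five planes, which are dependent. By step 1 they form a word. Duality preserves linear relations and gives the other type.

\emph{Step 3: words of weight $6$ are dependent.} Project $\PP^2\times\PP^2$ to $\PP^3$ from a general $\PP^4\subset\PP^8$, and let $V$ be the pull-back of a general quadric. By Bertini's theorem $\Sing V$ consists of six nodes, the points of $\PP^4\cap(\PP^2\times\PP^2)$. They are dependent, but any five are independent. We get seven dependent planes, any five of which are independent. By steps 1 and 2 their code is generated by a word of weight $6$.

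Now let $v\subset F_\ell$ be a word of weight $6$. For each $u\notin v$ the code of $v\cup\{u\}$ is generated by $v$, so this set is dependent. If $v$ were independent it would span $F_\ell$, which is impossible.

\emph{Step 4: words of weight $8$ and $9$ are dependent.} By the previous steps, words of weight $5$ and $6$ are minimal dependent sets. If two of them share exactly one plane, we can eliminate it from the two relations, so their sum is dependent. We look for such pairs in \eqref{k20}. There are $16$ octads with trace $123$, $16$ with trace $124$ and $40$ with trace $34$. Two octads with trace $123$ share exactly one further point, and this gives weight $8$. Fix one of them, $O$. An octad with trace $34$ meets $O-X$ in one or three points. In the second case its sum with $O$ is an octad with trace $124$, so the first case occurs. This gives weight $9$, and both types arise by symmetry.

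\emph{Step 5: a set $S$ of ten planes with $K_S=\{0,S\}$ is independent.} Suppose not. Then a subset of $F_\ell$ is independent exactly when its code is zero. By proposition \ref{short} there is a subset $S'\subset F_\ell$ of $13$ planes whose code has kernel $(4,4,4)$ and class $311_1$, as in table 1. The columns of a generator matrix of this code include all the seven points of the Fano plane. The complex linear relations between the planes of $S'$ also form a $3$-dimensional space. By our supposition and matroid duality, the columns of a basis of it have the same independent subsets as the columns of the generator matrix. This embeds the Fano plane in $\PP^2(\mathbb C)$, a contradiction.

Any other set of at most ten planes contains a word of weight $5$, $6$, $8$ or $9$.
\end{proof}

\section{Morin configurations via codes and canonical curves}
\begin{prop}\label{iff}
A nodal $A$ defines a Morin configuration if and only if $K(A)$ is a Morin code.
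\end{prop}
\begin{proof}
If $K=K(A)$ is a Morin code, theorem \ref{matroid} provides ten independent planes. Conversely let $S\subset F_A$ be a set of ten independent planes. If $K_S=0$ then $\dim K\le k-10$, and $K$ is a Morin code by proposition \ref{irr}. Otherwise $K_S=\{0,S\}$, and we may assume $k>10$. If $\dim K>k-10$, every $u\notin S$ belongs to a word $v\subset S\cup\{u\}$. Then $|v|+|v+S|=12$, so both weights equal $6$. But two words of weight $6$ have type $(1,1)$, and their sum cannot have weight $10$. Hence again $\dim K=k-10$, and we conclude by proposition \ref{irr}.
\end{proof}
By proposition \ref{short}, every Morin code except $K_{18}$ is the code of a partial smoothing of $F_\ell$. The missing one comes from a canonical curve.

View $Y$ as the blowing up of $\PP^2$ at four points $o_1,\dots,o_4$. Let $E_1,E_2,E_3$ be the exceptional lines over $o_1,o_2,o_3$, and let $L_1,L_2,L_3$ be the strict transforms of the sides of this triangle. Let $D$ be the strict transform of a general line through $o_4$, and $D'$ that of a general conic through the four points. Then
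\[
C:=E_1+E_2+E_3+L_1+L_2+L_3+D+D'\in|-2K_Y|
\]
is the union of a hexagon of lines and two conics. It has $13$ nodes. The curves $E_1,E_2,E_3,D$ are disjoint, and they contain $3,3,3,4$ of the nodes respectively.
\begin{prop}\label{exotic}
The curve $C$ defines a smooth Morin configuration with code $K_{18}$.
\end{prop}
\begin{proof}
By proposition \ref{dp} we get a smooth Morin configuration $F=h\cup\Sing C$ of cardinality $18$. Let $K$ be its code. By theorem \ref{matroid}, $h$ is a word, and $\rk S=|S|-\dim K_S$ whenever $|S|\le9$.

The nodes on one of the curves $E_1,E_2,E_3,D$ are three points of a line or four points of a smooth conic. They form a minimal dependent set $N$ in $\PP^5$. Since $|h\cup N|\le9$, there is a word whose part outside $h$ is exactly $N$. The sum $v$ of these four words contains $\Sing C$. With $j=|v\cap h|$ we have $|v|=13+j$ and $|v+h|=18-j$. No word has weight $15$, so $j\ne2,3$ and one of the two weights is $\ge17$. Hence $K$ is not a shortening of $K_{20}$. By propositions \ref{iff} and \ref{short} it is $K_{18}$.
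\end{proof}
\begin{proof}[Proof of theorems \ref{main}, \ref{bij} and \ref{limit}]
By propositions \ref{def0} and \ref{iff}, a dense subset of $\cA_k$ is the disjoint union of the loci of nodal spaces having a given Morin code of length $k$. We have just seen that each of these loci is nonempty. It is irreducible by proposition \ref{irr}, and it has dimension $55-k$ by proposition \ref{def0}. This proves theorem \ref{bij}. Theorem \ref{main} follows from proposition \ref{count}, since the stabilizers are finite.

The Lagrangian spaces near the span of $F_\ell$ are nodal, and their codes are exactly the shortenings of $K_{20}$. So theorem \ref{limit} follows from propositions \ref{short} and \ref{exotic}.
\end{proof}
In particular $\cA_{20}$ is irreducible of dimension $35$. All its orbits have this dimension, so it is a single orbit, as proved in \cite{KV}.

\medskip\noindent\underline{\it Concluding remarks}

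\smallskip
The classification corrects two statements in the arXiv version of \cite{KV}. First, the last code of table 1 has no word of weight $5$. It gives smooth configurations of cardinality $16$ in which any five planes are independent, so they are not Morin--Del Pezzo. Second, the family with code $K_{18}$ shows that not every family of cardinality $\ge16$ is obtained by partially smoothing the ten lines of $Y$.

Finally we comment on definition \ref{def}. Let $F$ be any finite maximal set of pairwise incident planes in $\PP^5$, and let $\PP(B)$ be its span. Then $F$ is the support of $\GG\cdot\PP(B^\perp)$, so $\dim B$ is $10$ or $9$. The first case is that of Morin configurations. In the second, $\GG\cdot\PP(B^\perp)$ is a complete intersection of length $42$. Each of its points $u$ has multiplicity $\ge3$, because the divisor of planes meeting $u$ has a triple point at $u$. Thus $|F|\le14$. Such everywhere nonreduced intersections fall outside definition \ref{def}, and we do not know whether any exists. Theorem \ref{main} covers all the other finite maximal sets, in particular all those with at least $15$ planes.

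\end{document}
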